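# Random growth without a scaling limit: Spontaneous discrete scale invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A growth model with local dynamics and independent noise is expected to converge, under rescaling, to a scale invariant fixed point which keeps no memory of how time was discretized. We show that this can fail. The model is the inviscid KPZ equation in $d$ space dimensions, kicked at integer times by independent Poisson potentials with Pareto weights of index $\alpha$. It is monotone and exactly Galilean invariant, and its noise has no preferred ratio of scales. If $\chi=(d+2)/(2\alpha-d)$ lies in $(1/2,1)$ and $d$ is large, then the height at time $T$ has fluctuations of exact order $T^\chi$, but it has no scaling limit under any normalization. Its rescaled law oscillates forever, once each time $T$ approximately doubles.

## 1. Introduction and main result

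The exactly solvable models in the KPZ class forget their microscopic rules at large scales. The Fredholm determinant formula of [MQR21] shows that continuous time TASEP converges to a scale invariant process, the KPZ fixed point. Matetski and Remenik [MR23] found formulas of the same shape for many discrete time versions, with sequential update, parallel update or memory. This indicates that the way in which time is discretized leaves no trace in the limit. Convergence to the fixed point, or to the directed landscape, is now known for several other models [DOV22, ACH24, DZ24].

These results are usually read as instances of a general principle. Rescaling acts as a flow on growth models, and a model with local dynamics and independent noise should be carried to a fixed point of this flow (see e.g. [BK18]). The fixed point may depend on the dimension and on the tail of the noise. In particular, each sufficiently heavy power law tail is predicted to have a universality class of its own [Zha90, Kru91, BBP07, GLBR15]. Since formulas are rarely available, one would like to derive the principle from structure alone: independence, a variational formula, Galilean invariance and tightness at the right exponent.

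This article shows that the principle is false in that generality. We exhibit a standard model which has all of these properties, for which the predicted exponent is correct, and which has no scaling limit. Its optimal paths organize themselves into a dyadic hierarchy, whose phase is set by the time step and is never forgotten.

### 1.1. Notation and conventions

We fix a compact interval $I\subset(1/2,1)$. For $\chi\in I$ and $d\in\mathbb N$ we set
$$n=\frac{d+2}{2\chi},\qquad \alpha=n+\frac d2,\qquad\text{so that}\qquad \chi=\frac{d+2}{2\alpha-d},\qquad n\chi=1+\frac d2 .$$
Thus $n$ and $\alpha$ are both of order $d$, and $\alpha>d+1$.

The dimension $d$ is always taken to be large. Constants $C,c>0$ depend only on $I$ unless indicated otherwise. The symbol $o(\cdot)$ refers to the limit $d\to\infty$, **uniformly in the time $T$** and in $\chi\in I$. *With high probability* means with probability $1-o(1)$. Times are integers. Expectations of sums over Poisson points are computed with the Mecke formula [LP18, Ch. 4].

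### 1.2. Main result

Let $\Pi_t$, $t\in\mathbb Z$, be independent Poisson processes on $\mathbb R^d\times(0,\infty)$ with intensity
$$\nu(dx\,dw)=\kappa\,\alpha w^{-\alpha-1}\,dx\,dw,\qquad \kappa=\frac{\Gamma(\alpha)}{\pi^{d/2}\,\Gamma(n)} .$$
The value of $\kappa$ is a normalization. Any other value is reached by the map $(x,w)\mapsto(sx,s^2w)$, which only multiplies heights by $s^2$. Put $V_t(x)=w$ if $(x,w)\in\Pi_t$, and $V_t(x)=0$ if there is no such *weight* $w$. The growth model is
$$\mathfrak h_{t+1}(y)=\sup_{x\in\mathbb R^d}\big\{\mathfrak h_t(x)+V_t(x)-|y-x|^2\big\}.$$
Its fundamental solution is the last passage time
$$L(s,x;t,y)=\sup_{x_s=x,\ x_t=y}\Big\{\sum_{s<r<t}V_r(x_r)-\sum_{s\le r<t}|x_{r+1}-x_r|^2\Big\}.$$
We study the narrow wedge height $L(T)=L(0,0;T,0)$ and its mean $m(T)=\mathbb E L(T)$.

The exponent $\chi$ is the one predicted by the Flory argument. The map $(t,x,w)\mapsto(t/T,\,x/T^{(1+\chi)/2},\,w/T^\chi)$ divides the value of every path by $T^\chi$. As $T\to\infty$ it takes the environment to a Poisson process with intensity $dt\otimes\nu$, which is invariant under every such map. So the noise has a scale invariant limit, and one expects the same of the height.

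Let $b=4^{-\chi}/(2^{1-\chi}-1)$.

**Theorem 1.1.** *There are constants $C,\varepsilon,d_0>0$, depending only on $I$, such that the following holds for all $\chi\in I$ and $d\ge d_0$.*

(i) *The limit $\gamma=\lim_T m(T)/T$ is finite, and for all $T\ge1$*
$$\mathbb E|L(T)-m(T)|\le CT^\chi/d,\qquad \tfrac b2\,T^\chi\le\gamma T-m(T)\le CT^\chi .$$
*The variables $(L(T)-\gamma T)/T^\chi$ are therefore tight. All their limit points are non-degenerate.*

(ii) *There are integers $1=\tau_0<\tau_1<\dotsb$ with $|\tau_{j+1}/\tau_j-2|\le Cd^{-1/\chi}$ such that, for every $j$,*
$$\frac{\gamma T-m(T)}{T^\chi}\le b+\frac\varepsilon2\quad\text{if }T=\tau_j,\qquad\quad \frac{\gamma T-m(T)}{T^\chi}\ge b+\varepsilon\quad\text{if }1.1\,\tau_j\le T\le1.8\,\tau_j .$$

(iii) *There are no $\mu_T\in\mathbb R$ and $\beta_T>0$ such that $(L(iT)-i\mu_T)/\beta_T$ converges in distribution as $T\to\infty$ for every $i\in\mathbb N$, with a non-degenerate limit for $i=1$.*

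The dimension is fixed in this statement, and (ii) holds for all $j$. The oscillation in (ii) is larger than the random fluctuations in (i) by a factor of order $d$. Part (iii) allows an arbitrary growth speed and an arbitrary height scale at each $T$.

For each large $d$ the theorem covers an interval of tail exponents. By enlarging $I$, it covers any compact range of $\alpha/d$ inside $(1,3/2)$.

The theorem says nothing about low dimensions or light tails, and so it does not contradict the KPZ conjecture in $1+1$ dimensions. We make no attempt to estimate $d_0$. We prove that the oscillation persists, but not that the rescaled laws approach an exactly periodic orbit.

### Outline

Sec. 2 describes the mechanism and discusses earlier work. The proof of Thm. 1.1 then has two steps. In Sec. 3 we derive a recursion for $m(T)$ whose error is of the order of the random fluctuations. In Sec. 4 we show that this recursion locks the phase, whatever the errors are. Both steps rest on concentration estimates with dimension-free constants, which are proved in Appdx. A.

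## 2. The dyadic mechanism

### 2.1. The gain from one point

Let $L_u$ be the passage time which uses only weights $w\le u$, and let $m_u(T)=\mathbb EL_u(T)$. Optimal paths for $L_u$ exist, because the truncated potentials are bounded and upper semicontinuous. The environment is invariant under shears, so
$$L_u(s,x;t,y)+\frac{|y-x|^2}{t-s}\ \overset{\rm dist}{=}\ L_u(t-s).\tag{2.1}$$
The same holds for $L$. Passage times over non-overlapping time intervals are independent. Since $V_t\geq0$, the functions $m_u$ and $m$ are superadditive.

A path from $(0,0)$ to $(T,0)$ which goes straight to $(t,x)$ and back pays $|x|^2/h_t$, where
$$h_t=\frac{t(T-t)}T .$$
We call $w-|x|^2/h_t$ the *net gain* of the point $(t,x,w)$. By the choice of $\kappa$,
$$\nu\{(x,w):w-|x|^2/h>y\}=\kappa\int(y+|x|^2/h)^{-\alpha}dx=h^{d/2}y^{-n},\qquad y>0.\tag{2.2}$$

We also need the exponential moments
$$J(h)=\int_{v<w\le u}e^{\lambda(w-|x|^2/h)}\,d\nu\ \le\ v^{-\alpha}e^{\lambda u}\,\frac{\Gamma(\alpha)}{\Gamma(n)}\Big(\frac h\lambda\Big)^{d/2}.$$
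Since $(\log\Gamma)'(x)\le\log x$, we have $\Gamma(\alpha)/\Gamma(n)\le\alpha^\alpha n^{-n}e^{-d/2}\le\alpha^{d/2}$. This gives the rough bound
$$J(h)\le v^{-\alpha}e^{\lambda u}(\alpha h/\lambda)^{d/2}.\tag{2.3}$$
If $v$, $u$ and $\alpha/\lambda$ are all equal to $(1+O(\delta))\,\alpha y/n$ for some $y>0$ and a small $\delta$, it gives the sharp bound
$$J(h)\le e^{C\delta n}\,h^{d/2}(e/y)^n .\tag{2.4}$$
For a path through several points, the cost decomposes by inserting the points one at a time. Each point then contributes one factor $J(h)$, with $h$ computed in the interval which that point splits.

### 2.2. The best way to split an interval

By (2.2), the best net gain over a positive fraction of the times near $t$ is close to $h_t^\chi$ when $d$ is large. Write
$$y(T)=(T/4)^\chi,\qquad\theta(T)=y(T)/n$$
for this gain at the midpoint and for the size of its fluctuations. The constant $b$ is chosen so that $b\,(2(T/2)^\chi-T^\chi)=y(T)$. Define
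$$P_t=b\big(t^\chi+(T-t)^\chi-T^\chi\big)-h_t^\chi .$$

**Lemma 2.1.** *We have $P_t\ge0$. For $\eta T\le t\le(1-\eta)T$ we have $P_t\ge c(\eta)\,(t/T-1/2)^2\,T^\chi$.*

*Proof.* Let $s=t/T$ and $g(s)=(s^{-\chi}-1)((1-s)^{-\chi}-1)$. Then $P_t=b\,h_t^\chi\,(g(1/2)-g(s))$. The derivative $g'(s)$ is a positive multiple of
$$k(s)=s-s^{1+\chi}-(1-s)+(1-s)^{1+\chi}.$$
The function $k$ vanishes at $0$ and at $1/2$, and it is strictly concave in between. Hence $k>0$ on $(0,1/2)$ and $k'(1/2)<0$. So $g$ has a unique and non-degenerate maximum at $1/2$. ∎

Our main object is the *excess*
$$f(T)=\gamma T-bT^\chi-m(T).$$
For a given $T$ we write $a_t=m(t)+m(T-t)$ and $F_t=f(t)+f(T-t)$. Then
$$m(T)-a_t=h_t^\chi+P_t+F_t-f(T).\tag{2.5}$$

The following heuristic is not used in the proof. Splitting an optimal path at its heaviest point suggests $m(T)\approx\max_t(a_t+h_t^\chi)$, that is, $f(T)\approx\min_t(F_t+P_t)$. If this were exact, $f$ would vanish at the powers of $2$ and would be of order $T^\chi$ between them. For fixed $d$ there is an error at every scale, and these errors could move the minima of $f$ apart until they fill every octave. What prevents this is entropy. A duration in the middle of a wide minimum can be split in many good ways, while one at its edge cannot. This effect is of size $\theta(T)$, so the recursion is needed to that precision.

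### 2.3. Relation to previous work

Burgers equations with Poisson forcing and with kick forcing were studied in [BCK14, Bak16]. For planar last passage percolation with tail index below $2$, Hambly and Martin [HM07] proved convergence to a Poisson variational problem. Polymer versions are in [AL11, BT19b]. In that regime the small weights are negligible. The critical index is treated in [GGN24, BSV26].

Above the critical index, which is our regime, the small weights produce the linear growth $\gamma T$. Exponents and new universality classes are predicted there [Zha90, Kru91, BBP07, GLBR15], and [GGN24] describes the rigorous analysis as open.

That a renormalization flow might have limit cycles was pointed out by Wilson [Wil71]. Log-periodic amplitudes are familiar on hierarchical lattices [DIL84], where the ratio of scales is built into the model. They also occur in random fragmentation beyond a threshold [DM02, JN08], where the splitting rule is given and the recursion is linear. Here the hierarchy is produced by the optimization itself. We know of no earlier proof of such behavior for a growth model in a homogeneous independent environment with an exact power law tail.

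Several of our tools are borrowed. The first moment bounds are in the spirit of the entropy estimates of [BT19a]. The use of one temperature for each scale comes from Derrida's generalized random energy model [Der85]. The passage from concentration to approximate additivity of the mean is an idea of Alexander [Ale97]. The concentration estimate uses Wu's inequality [Wu00] and Herbst's argument.

## 3. A recursion for the mean

### 3.1. A priori estimates

Write $\ell_u=u^{1/\chi}$ for the time scale associated with weights of size $u$. The following result is proved in Appdx. A.

**Proposition 3.1.**

(a) *For $\delta\in(0,1/2]$ there is a $B=B(\delta)$ such that, for $d\ge d_0(\delta)$, all $u>0$, $T\ge1$ and $0\le\lambda\le(1-\delta)\alpha/u$,*
$$\log\mathbb E\,e^{\lambda(L_u(T)-m_u(T))}\le B\,(\lambda u/\alpha)^2\,(1+T/\ell_u).\tag{3.1}$$

(b) *For $T\ge\ell_u$ and $0<t<T$,*
$$m_u(T)\le m_u(t)+m_u(T-t)+Cu\,(T/\ell_u)^{1/2}\log(2T/\ell_u).\tag{3.2}$$

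(c) *We have $\gamma<\infty$, and $0\le\gamma T-m(T)\le\gamma T-m_u(T)\le CT^\chi$ for $u\ge T^\chi$.*

Letting $\lambda\to0$ in (3.1) gives $\operatorname{Var}L_u(T)\le C(u/n)^2(1+T/\ell_u)$. By (c) and superadditivity,
$$|f(T)|\le CT^\chi,\qquad f(T+s)\le f(T)+Cs^\chi\quad(s\ge0).\tag{3.3}$$

**Lemma 3.2.**

(a) *We have $\mathbb E|L(T)-m(T)|\le C\theta(T)$. Optimal paths for $L(T)$ exist almost surely, and with high probability they use no weight above $CT^\chi$.*

(b) *For every small $\delta>0$ there is an $\eta>0$ such that, with high probability, no optimal path uses a weight above $\delta T^\chi$ at a time $t$ with $\min(t,T-t)\le\eta T$.*

*Proof.* Let $u\ge T^\chi$, $v<u$ and $\lambda=\alpha/(2u)$. Let $M$ be the best value of a path which uses only weights at most $u$, and which uses one above $v$ at a time with $h_t\le\bar h$. We sum over that point and apply (2.1), (2.3), (3.1) and $a_t\le m(T)$. This gives
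$$\mathbb E\,e^{\lambda(M-m(T))}\le C^n\,T\,(u\bar h)^{d/2}v^{-\alpha}.\tag{3.4}$$

(a) Let $\bar u=K_0T^\chi$ with $K_0\geq1$. Write $M_i$ for $M$ in the case $v=2^i\bar u$, $u=2v$, $\bar h=T$, and let $z_i=m_{\bar u}(T)-2^i\bar u$. By (3.4) and Prop. 3.1(c), $\mathbb Ee^{\lambda(M_i-z_i)}\le(CT^\chi/v)^n$, with $C$ independent of $K_0$. Choose $K_0$ so that this is at most $2^{-(i+1)n}$.

Then almost surely $M_i<z_i<0$ for all large $i$, so optimal paths exist. With high probability $M_i<z_i<L_{\bar u}(T)$ for all $i\ge0$. Finally,
$$L(T)-L_{\bar u}(T)\le\sum_{i\ge0}\big[(M_i-z_i)_++(z_i-L_{\bar u}(T))_+\big].$$
The two terms have expectations at most $2^i\bar u\,2^{-(i+1)n}$ and $\operatorname{Var}L_{\bar u}(T)/(2^i\bar u)$. Hence $\mathbb E[L(T)-L_{\bar u}(T)]\le C\theta(T)$. The variance bound for $L_{\bar u}$ completes the proof of (a).

(b) Take $u=\bar u$, $v=\delta T^\chi$ and $\bar h=\eta T$ in (3.4). Then $\mathbb P(M\ge m(T)-\bar u)\le(C(\delta)\eta)^{d/2}$, which is $o(1)$ if $\eta$ is small. Now use (a). ∎

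### 3.2. Inserting a point

**Proposition 3.3.** *Let $S\subset[T/4,3T/4]$ be a set of integers with diameter at most $2T/\sqrt n$ and $|S|\ge T/n^2$. Let $\bar y=(\sum_{t\in S}h_t^{d/2})^{1/n}$. Then $\bar y>T^\chi/10$ and*
$$m(T)\ge\min_{t\in S}a_t+\bar y-C\theta(T).\tag{3.5}$$
*If moreover $|t-T/2|\le T/\sqrt n$ for all $t\in S$, then*
$$f(T)\le\max_{t\in S}F_t+\theta(T)\big(\log(T/|S|)+C\big).\tag{3.6}$$

*Proof.* The bound on $\bar y$ follows from $h_t\ge3T/16$. Let $Y$ be the largest net gain of a point with time in $S$. By (2.2), $\mathbb P(Y\ge y)=1-e^{-(\bar y/y)^n}$.

Let $\Pi'$ consist of the points with time in $S$ and weight above $T^\chi/10$. For $y>T^\chi/10$, the event $\{Y\ge y\}$ and the point $(t,x,w)$ which realizes it are determined by $\Pi'$. Let $L'$ be the passage time with $\Pi'$ removed. It is independent of $\Pi'$, and it is shear invariant.

By Lem. 3.2(b), for each $t\in S$ we have $L'(0,0;t,0)=L(0,0;t,0)$ with high probability, and likewise on $[t,T]$. Using Lem. 3.2(a) on both pieces, we get
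$$\mathbb P\big(L(T)\ge\min_Sa_t+y-C\theta(T)\big)\ge\tfrac12\big(1-e^{-(\bar y/y)^n}\big),\qquad y>T^\chi/10.\tag{3.7}$$
Taking $y=\bar y$ and using Lem. 3.2(a) again gives (3.5).

Under the additional assumption, $h_t\ge(1-4/n)T/4$ on $S$. Hence $\bar y\ge y(T)-\theta(T)(\log(T/|S|)+C)$. Also $h_t^\chi+P_t\le y(T)$ by concavity. So (3.6) follows from (3.5) and (2.5). ∎

### 3.3. Removing the heaviest point

Let $G(y,H)=y(1+\log(H/y))$. Then $H-G(y,H)=y(r-1-\log r)\ge0$, where $r=H/y$.

**Lemma 3.4.** *There is an $\eta\in(0,1/2)$ such that the following holds with high probability for $T\ge2$. The heaviest point $(t,x,w)$ of an optimal path satisfies $\eta T\le t\le(1-\eta)T$, $cT^\chi\le w\le CT^\chi$, and*
$$f(T)\ge F_t+P_t+\big[h_t^\chi-G(nw/\alpha,h_t^\chi)\big]-o(T^\chi).\tag{3.8}$$

*Proof.* Apply (3.5) with $S=\{t:0\le t-\lfloor T/2\rfloor\le T/n\}$, and apply (3.2) with $u=\delta_0T^\chi$. Since $\chi>1/2$, a small enough constant $\delta_0$ gives $m_u(T)\le m(T)-T^\chi/20$. By concentration, $w>\delta_0T^\chi$ with high probability. Lem. 3.2 gives the other bounds on $w$ and $t$.

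Fix a small $\delta>0$, and cover the range of $w$ by boundedly many bands $((1-\delta)u,u]$. For one band let $\lambda=(1-\delta)\alpha/u$ and $y=nu/\alpha$. Let $M_t$ be the best value of a path whose heaviest point is at time $t$ and lies in this band. By (2.4) and (3.1), for $\eta T\le t\le(1-\eta)T$,
$$\mathbb E\,e^{\lambda(M_t-a_t)}\le C(\delta)\,e^{C\delta n}h_t^{d/2}(e/y)^n\le C(\delta)\,e^{C\delta n}\,h_t^{-1}e^{\lambda G(y,h_t^\chi)} .$$
The sum of $h_t^{-1}$ over these $t$ is bounded. So with high probability $M_t\le a_t+G(y,h_t^\chi)+C\delta T^\chi$ for all such $t$ and all bands. Since $\delta$ is arbitrary, (3.8) follows from Lem. 3.2(a) and (2.5). ∎

**Corollary 3.5.** *We have $f(T)\ge-o(T^\chi)$. For every real $T_0\ge1$, the interval $[\eta T_0,T_0]$ contains a $T$ with $f(T)\le o(T^\chi)$.*

*Proof.* Let $s=\lfloor T/n\rfloor$, and apply (3.6) to the duration $2T+s$ with $S=\{T,\dots,T+s\}$. Together with (3.3) this gives $f(2T+s)\le2f(T)+o(T^\chi)$. So the finite number $z=\inf_Tf(T)/T^\chi$ satisfies $z\le2^{1-\chi}z+o(1)$. This is the first claim.

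Let $\varrho(T_0)$ be the minimum of $f(t)/t$ over $[\eta T_0,T_0]$. If $T_0<T\le T_0/(1-\eta)$, then both $t$ and $T-t$ in (3.8) lie in that interval. Hence
$$\varrho\big(T_0/(1-\eta)\big)\ge\varrho(T_0)-o(T_0^{\chi-1}).$$
We iterate this inequality. Since $\varrho$ tends to zero at infinity by (3.3), we obtain $\varrho(T_0)\le o(T_0^{\chi-1})$. ∎

We now fix a small $\varepsilon>0$, depending only on $I$, and call $T$ **low** if $f(T)\le\varepsilon T^\chi$. Constants which multiply $\sqrt\varepsilon$ below do not depend on $\varepsilon$. For low durations we can reverse (3.6).

**Proposition 3.6.** *Let $T\ge2$ be low. Call $t$ admissible if $|t-T/2|\le C\sqrt\varepsilon\,T$ and $F_t\le f(T)+y(T)/\sqrt n$. Then admissible times exist. If $F_*$ is the minimum of $F_t$ over them, then*
$$f(T)\ge F_*+\theta(T)\big(\log(T/Z)-C\big),\qquad Z=\max\Big\{\frac T{n^2},\ \sum_{t\ \mathrm{admissible}}\Big(1+\frac{F_t-F_*}{2y(T)}\Big)^{-n}\Big\}.\tag{3.9}$$

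*Proof.* Write $y=y(T)$, $\theta=\theta(T)$ and $w_0=\alpha y/n$. By (3.8), Cor. 3.5 and Lem. 2.1, with high probability the heaviest point satisfies
$$|t-T/2|\le C\sqrt\varepsilon\,T,\qquad|w-w_0|\le C\sqrt\varepsilon\,w_0 .\tag{3.10}$$
Below, $t$ is always restricted to this range. We choose a small constant $\delta$ in Step 1, and then take $\sqrt\varepsilon$ much smaller than $\delta^2$.

*Step 1: with high probability, all other weights on the path are at most $u'=(1-\delta)w_0$.*

Suppose there is a second weight above $u'$, say at a time $s<t$, and put $h'=s(t-s)/t$. Applying (2.5) twice, with Lem. 2.1 and Cor. 3.5, gives
$$m(T)-m(s)-m(t-s)-m(T-t)\ge h_t^\chi+h'^\chi-2\varepsilon T^\chi .$$
Let $u=(1+\delta)w_0$ and $\lambda=(1-\delta)\alpha/u$. Apply (2.4) to the two points, and (3.1) to the three pieces of the path. The probability that such a path has value at least $m(T)-\varepsilon T^\chi$ is then at most
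$$C(\delta)e^{C\delta n}\sum_{t,s}\frac{e^{n\Phi(h_t^\chi/y)}}{h_t}\cdot\frac{e^{n\Phi(h'^\chi/y)}}{h'},\qquad\Phi(r)=1+\log r-r\le0 .$$
Here $h'^\chi/y\le(t/T)^\chi\le0.8$, and $r^{-1/\chi}e^{n\Phi(r)}$ is increasing on $(0,0.8]$. So the sum is at most $Ce^{n\Phi(0.8)}$. The probability is therefore $o(1)$ once $\delta$ is small.

*Step 2: the net gain of the heaviest point.*

For a point $z$ at time $t$, let $Y_z$ be its net gain. Write $Y_z+a_t+\zeta_z$ for the best value of a path through $z$ whose other weights are at most $u'$. By (2.1), the law of $\zeta_z$ depends only on $t$. Put $\lambda_0=n/y$ and $\lambda_1=(1+\delta/2)\lambda_0$. Since $\lambda_1\le(1-\delta/2)\alpha/u'$, (3.1) gives
$$\mathbb E\,e^{\lambda_1\zeta_z}\le C .\tag{3.11}$$
By (2.5) and Cor. 3.5, $X_t:=m(T)-a_t\ge(1-C\sqrt\varepsilon)y$.

Let $y_1=(1-\delta/4)y$. We claim that with high probability the heaviest point has $Y_z\ge y_1$. Otherwise, up to an event of probability $o(1)$, some point satisfying (3.10) has $Y_z+\zeta_z\ge(1-C\sqrt\varepsilon)y$ and $\zeta_z\ge\delta y/8$. The indicator of these two inequalities is at most
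$$\exp\big\{\lambda_0\big(Y_z+\zeta_z-(1-C\sqrt\varepsilon)y\big)+(\lambda_1-\lambda_0)(\zeta_z-\delta y/8)\big\}.$$
By (2.4) and (3.11), the expected number of such points is at most $C\exp\{n(C\sqrt\varepsilon-\delta^2/16)\}=o(1)$. This proves the claim.

*Step 3: an exact first moment.*

By Steps 1 and 2 and Lem. 3.2(a), with probability at least $1/2$ there is a point $z$ with $Y_z\ge\max(y_1,\,X_t-C\theta-\zeta_z)$. For $X\ge y_1$ and any $\xi$ we have $\max(y_1,X-\xi)^{-n}\le X^{-n}e^{n\xi_+/y_1}$. Also $n/y_1\le\lambda_1$. So (2.2) and (3.11) give
$$1\le C\sum_th_t^{d/2}X_t^{-n}\le\frac CT\sum_t(X_t/h_t^\chi)^{-n}.$$

We have $X_t/h_t^\chi\ge1+(F_t-f(T))/y$. If $F_t\ge f(T)$, this follows from (2.5) and $h_t^\chi\le y$. Otherwise it is equivalent to
$$P_t\ge(f(T)-F_t)(1-h_t^\chi/y).$$
The right side is at most $C\varepsilon(t/T-1/2)^2T^\chi$, so this holds by Lem. 2.1.

The times which are not admissible contribute at most $Te^{-\sqrt n/2}$ to the sum. Therefore
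$$\frac TC\le\sum_{t\ \rm admissible}\Big(1+\frac{F_t-f(T)}y\Big)^{-n}\le\Big(1+\frac{F_*-f(T)}y\Big)^{-n}Z .$$
In particular, admissible times exist. It follows that $F_*-f(T)\le y\,((CZ/T)^{1/n}-1)$. Since $T/n^2\le Z\le T$, this gives (3.9). ∎

## 4. Locking of the phase

Secs. 4.1–4.4 are deterministic. They use only (3.3), (3.6), Cor. 3.5 and Prop. 3.6. Put $K=\varepsilon^{-1/\chi}/20$. We will choose large constants $A$, $M$ and $\Delta$, in this order, and then take $d$ large. The constants $C$ in this section do not depend on $A$, $M$ or $\Delta$.

### 4.1. Pairing durations

For a duration $\tau$ let
$$\sigma=\theta(\tau)^{1/\chi}=\tfrac14\tau n^{-1/\chi},\qquad s=\lfloor\sigma\rfloor+1,\qquad\Lambda=\theta(2\tau)\log(2\tau/s).$$
By (3.3), increasing a duration by at most $\sigma$ raises $f$ by at most $C\theta(\tau)$. Note also that $0\le\log(2\tau/s)\le C\log n$.

**Lemma 4.1.** *Let $C'$ and $N$ be fixed independently of $d$. Let $(t_i,t_i')$, $i=1,\dots,N$, be pairs of integers within $C'\sigma$ of $\tau$. Suppose that the pairs have a common sum, and that the $t_i$ differ from each other by at least $s$. Then for large $d$, the duration $T=t_1+t_1'+s-1$ satisfies*
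$$f(T)\le\max_i\big(f(t_i)+f(t_i')\big)+\Lambda-\theta(2\tau)\log N+C\theta(\tau).$$

*Proof.* Apply (3.6) with $S=\bigcup_i\{t_i,\dots,t_i+s-1\}$, and use (3.3). The conditions on $S$ hold because $n^{-2}\ll n^{-1/\chi}\ll n^{-1/2}$. Replacing $\theta(T)$ by $\theta(2\tau)$ changes the bound by $o(\theta(\tau))$. ∎

### 4.2. The low durations

By Cor. 3.5, $f(1)=o(1)$, so $1$ is low. Put $W_0=\{1\}$ and $\tau_0=1$. Given $\tau_j$, let
$$W_{j+1}=\{T\text{ low}:|T-2\tau_j|\le\tau_j/5\},$$
and let $\tau_{j+1}$ minimize $f$ on $W_{j+1}$. Write $\theta_j=\theta(\tau_j)$, and let $\sigma_j,s_j,\Lambda_j$ be the quantities of Sec. 4.1 for $\tau=\tau_j$. Set
$$f_j=f(\tau_j),\qquad\varphi_j=f-f_j,\qquad\Psi_j(x)=K\big(\sqrt x+A\sqrt{\theta_j}\big)^{2/\chi}.$$

We measure the extent of the $j$-th minimum of $f$ by its two *edges* and its *width*:
$$r_j=\max_{T\in W_j}\big[T-\Psi_j(\varphi_j(T))\big],\qquad l_j=\min_{T\in W_j}\big[T+\Psi_j(\varphi_j(T))\big],\qquad\omega_j=\frac{r_j-l_j}{\sigma_j}.$$
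The width may be negative, and $\omega_0<0$. By definition, every $t\in W_j$ satisfies
$$l_j-\Psi_j(\varphi_j(t))\le t\le r_j+\Psi_j(\varphi_j(t)).\tag{4.1}$$

**Proposition 4.2.** *For every $j$ the set $W_j$ is non-empty, every low $T\le\frac32\tau_j$ lies in $W_0\cup\dots\cup W_j$, and $\omega_j\le\Delta$.*

The proof is by induction and continues through Sec. 4.4. The case $j=0$ is clear. Assume that the statement holds up to $j$.

We first show that $|f_j|=o(\tau_j^\chi)$, uniformly in $j$. By Cor. 3.5, some $T\in[\eta\tau_j,\tau_j]$ has $f(T)\le o(T^\chi)$. This $T$ lies in some $W_i$ with $j-i\le C$, so $f_i\le o(\tau_i^\chi)$. Apply Lem. 4.1 to the single pair $(\tau_i,\tau_i)$. It produces an element of $W_{i+1}$ and gives
$$f_{i+1}\le2f_i+\Lambda_i+C\theta_i .\tag{4.2}$$
After at most $C$ such steps we reach $f_j\le o(\tau_j^\chi)$. The lower bound on $f_j$ is in Cor. 3.5. One further step shows that $W_{j+1}\ne\emptyset$ and that (4.2) holds for $i=j$.

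Taking $t=\tau_j$ in (4.1) and using $\omega_j\le\Delta$ shows that $l_j$ and $r_j$ are within $2\Delta\sigma_j$ of $\tau_j$. For $x=O(\tau_j^\chi)$ we have $\Psi_j(x)=Kx^{1/\chi}+o(\tau_j)$. So every $t\in W_j$ satisfies
$$|t-\tau_j|\le Kf(t)_+^{1/\chi}+o(\tau_j)\le t/20+o(\tau_j).\tag{4.3}$$
In particular $W_j\subset[0.94\tau_j,1.06\tau_j]$, and the same holds at earlier levels.

**Lemma 4.3.** *Every low $T\in(1.5\tau_j,3.5\tau_j]$ lies in $W_{j+1}$. If $t$ is admissible for such a $T$, then both pieces $t$ and $T-t$ have $\varphi_j\ge0$ and satisfy (4.1). The piece with the smaller value of $f$ lies in $W_j$.*

*Proof.* Call the pieces $t_1,t_2$, with $f(t_1)\le f(t_2)$. Then $f(t_1)\le\frac12\varepsilon T^\chi+o(T^\chi)$. Since $2^{\chi-1}<1$ and $\varepsilon$ is small, $t_1$ is low.

If $T\le2.8\tau_j$, then $t_1\in[0.7\tau_j,1.5\tau_j]$. Hence $t_1\in W_j$, and so $T\in[1.85\tau_j,2.15\tau_j]$. In particular there is no low duration in $[1.3\tau_j,1.8\tau_j]$. This rules out $2.8\tau_j<T\le3.5\tau_j$, since $t_1$ would be such a duration.

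If $t_2$ is low, it lies in $W_j$ and we are done. If it is not, then $\varphi_j(t_2)>0$ and $\Psi_j(\varphi_j(t_2))\ge t_2/20-o(\tau_j)$. In this case we also have $f(t_1)\le(2^\chi-1+C\sqrt\varepsilon)\,\varepsilon t_2^\chi$. So (4.3), applied to $t_1$, gives
$$|t_2-\tau_j|\le\big[(2^\chi-1)^{1/\chi}/20+C\sqrt\varepsilon\big]\,t_2 .$$
Since $2^\chi-1<1$, (4.1) holds for $t_2$. ∎

As $\frac32\tau_{j+1}\le3.5\tau_j$, it remains only to prove $\omega_{j+1}\le\Delta$.

### 4.3. Motion of the edges

Define $H_j$ by
$$f_{j+1}=2f_j+\Lambda_j-\theta(2\tau_j)H_j .$$
It plays the role of the entropy of the best duration at the next level. By (4.2), $H_j\ge-C$. For $T\in W_{j+1}$, with $F_*$ as in Prop. 3.6, put
$$x=F_*-2f_j\ge0,\qquad\tilde x=x+\theta_j\max(H_j,0).$$

**Lemma 4.4.** *If $A$ is large enough, then every $T\in W_{j+1}$ satisfies*
$$T-\Psi_{j+1}(\varphi_{j+1}(T))\le\min\big\{T,\ \max(T,2r_j)-\Psi_j(\tilde x)\big\}.\tag{4.4}$$

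*Proof.* The claim is trivial if $T<2r_j-\Psi_j(\tilde x)$. So we assume the opposite, and prove that $\Psi_{j+1}(\varphi_{j+1}(T))\ge\Psi_j(\tilde x)$. Let $q=\Psi_j(\tilde x)/\sigma_j\ge1$.

Let $t$ be admissible with $F_t-F_*\le(i+1)\theta_j$, for an integer $i\ge0$. By Lem. 4.3, both pieces are at most
$$r_j+\Psi_j(x+(i+1)\theta_j)\le r_j+16(i+1)^2q\sigma_j .$$
Their sum is at least $2r_j-q\sigma_j$. So there are at most $C(i+1)^2qs_j$ such times $t$. Summing over $i$ gives $Z\le Cqs_j$ in (3.9).

Next, $|T-2\tau_j|\le\min\{\tau_j/5,\,(4\Delta+2q)\sigma_j\}$. Hence, for large $d$,
$$|\theta(T)\log(T/s_j)-\Lambda_j|\le C\theta_j\big(1+\min\{1,(\Delta+q)n^{-1/\chi}\}\log n\big)\le C\theta_j(1+\log q).$$
Inserting these two bounds in (3.9), and using $H_j\ge-C$, we get
$$\varphi_{j+1}(T)\ge\tilde x-C\theta_j(1+\log q).$$

Let $\xi=\sqrt{\tilde x/\theta_j}$. If $\xi\ge A/10$, then $q\le K(11\xi)^4$, so $C(1+\log q)\le A\xi/10$ when $A$ is large. This gives
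$$\sqrt{\varphi_{j+1}(T)}\ge\sqrt{\tilde x}-\tfrac1{10}A\sqrt{\theta_j}.$$
The same inequality is trivial if $\xi<A/10$. Finally, $\tau_{j+1}\ge1.8\tau_j$ implies $\sqrt{\theta_{j+1}}\ge1.1\sqrt{\theta_j}$, and the claim follows. ∎

We now fix $A$. Since $\Psi_j'(x)\ge K\chi^{-1}x^{1/\chi-1}$, we have $\Psi_j(x+x')\ge\Psi_j(x)+Kx'^{1/\chi}$. For $0\le x_1\le x_2$ the same bound gives $\Psi_j(x_1+x_2)-\Psi_j(x_2)\ge K\chi^{-1}x_1^{1/\chi}$. With $c_1=(\chi^{-1}-1)/2$ we also have $\Psi_j(x_1)\le(1+c_1)Kx_1^{1/\chi}+C_1\sigma_j$, for a constant $C_1$ depending on $K$ and $A$. Therefore
$$\Psi_j(x_1)+\Psi_j(x_2)\le\Psi_j(x_1+x_2)-c_1Kx_1^{1/\chi}+C_1\sigma_j .\tag{4.5}$$

Put $R=(c_1KM^{1/\chi}-C_1)/2$. We call level $j$ **idle** if $H_j<M$ and there are $p_j^-,p_j^+\in W_j$ with
$$\varphi_j(p_j^\pm)\le M\theta_j,\qquad p_j^-\le l_j+2R\sigma_j,\qquad p_j^+\ge r_j-2R\sigma_j .$$

**Lemma 4.5.** *We have $|\tau_{j+1}-2\tau_j|\le C\Delta\sigma_j$ and $\omega_{j+1}\le\omega_j+C_1+1$. If level $j$ is not idle, then $\omega_{j+1}\le\omega_j+C_1+1-R/2$.*

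*Proof.* Let $T\in W_{j+1}$. Let $t_1,t_2$ be the pieces of a split attaining $F_*$, ordered so that $x_1=\varphi_j(t_1)\le x_2=\varphi_j(t_2)$. Then $x_1+x_2=x$. By (4.1) and (4.5),
$$T\le2r_j+\Psi_j(x)-c_1Kx_1^{1/\chi}+C_1\sigma_j .\tag{4.6}$$
Together with (4.4), this gives $r_{j+1}\le2r_j+C_1\sigma_j$.

The stronger bound $r_{j+1}\le2r_j-R\sigma_j$ holds in two cases.

- Suppose $H_j\ge M$. Then $\Psi_j(\tilde x)\ge\Psi_j(x)+KM^{1/\chi}\sigma_j$, and the bound follows from (4.4) and (4.6).
- Suppose there is no $p_j^+$. Then $T\le2r_j+\Psi_j(x)-2R\sigma_j$. Indeed, this follows from (4.6) if $x_1>M\theta_j$, and from $t_1<r_j-2R\sigma_j$ otherwise. Now use the first term in (4.4) when $\Psi_j(x)\le R\sigma_j$, and the second when $\Psi_j(x)>R\sigma_j$.

Lem. 4.4 and this argument apply equally to the left edge, with the inequalities reversed. Since $l_{j+1}-\Psi_{j+1}(0)\le\tau_{j+1}\le r_{j+1}+\Psi_{j+1}(0)$, we get the bound on $\tau_{j+1}$. In particular $\sigma_{j+1}=(2+o(1))\sigma_j$, and the bounds on $\omega_{j+1}$ follow. ∎

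### 4.4. A wide minimum creates entropy

Let $k=4\lceil C_2M\rceil$, where the constant $C_2$ is chosen in the next proof and does not depend on $M$ or $\Delta$. Since $1/\chi>1$, we can fix $M$ so large that
$$R\ge2(k+1)(C_1+1).\tag{4.7}$$

**Lemma 4.6.** *Let $\Delta$ be large enough and $j\ge k$. If $\omega_i\ge\Delta/2$ for all $i\in[j-k,j]$, then one of these levels is not idle.*

*Proof.* Suppose that they are all idle. By (4.1) and the definition of $p_i^\pm$, for large $\Delta$ the gaps $g_i=p_i^+-p_i^-$ satisfy $\Delta\sigma_i/3\le g_i\le2\Delta\sigma_i$. Hence $g_{i+4}\ge2.5\,g_i$.

Choose $e_i\in\{p_i^-,p_i^+\}$ freely for $i=j-k,\,j-k+4,\dots,j-4$. Put $e_i=p_i^-$ for the other $i\in[j-k,j)$. Define
$$T_{j-k}=p_{j-k}^-,\qquad T_{i+1}=T_i+e_i+s_i-1 .$$
By Lem. 4.5, $|T_i-\tau_i|/\sigma_i$ is bounded independently of $d$. Lem. 4.1 with $N=1$, together with $H_i<M$, gives
$$\varphi_{i+1}(T_{i+1})\le\varphi_i(T_i)+CM\theta_i .$$
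The $\theta_i$ grow geometrically, so $\varphi_j(T_j)\le CM\theta_j$.

There are $N=2^{k/4}$ choices. Two different choices give values of $T_j$ which differ by at least $g_{j-k}/3\ge\Delta\sigma_{j-k}/9$. This exceeds $\sigma_j$ if $\Delta\ge10\cdot2^k$, and then the values differ by at least $s_j$.

Pair each choice with its complement, obtained by reversing every free choice. All $N$ pairs have the same sum. By Lem. 4.1 there is a duration $T$ with
$$f(T)\le2f_j+\Lambda_j-\theta(2\tau_j)\log N+CM\theta_j .$$
This $T$ is low and lies in $W_{j+1}$. Hence $H_j\ge\frac k4\log2-CM$. If $C_2$ is large this exceeds $M$, which contradicts the assumption that level $j$ is idle. ∎

*End of the proof of Prop. 4.2.* Take $\Delta\ge2(k+2)(C_1+1)$, and suppose that $\omega_{j+1}>\Delta$. The width starts negative and grows by at most $C_1+1$ per level. So $j\ge k$, and $\omega_i\ge\Delta/2$ for $j-k\le i\le j$. By Lems. 4.5 and 4.6 and (4.7),
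$$\omega_{j+1}\le\omega_{j-k}+(k+1)(C_1+1)-R/2\le\Delta ,$$
which is a contradiction. ∎

### 4.5. Proof of the main result

*Proof of Thm. 1.1.* (i) The bounds follow from Lem. 3.2(a), Prop. 3.1(c) and Cor. 3.5. Apply (3.7) with the set $S$ from the proof of Lem. 3.4, and note that $a_t\ge\gamma T-CT^\chi$. This shows that $\liminf_T\mathbb P(L(T)-\gamma T\ge zT^\chi)>0$ for every $z$. So every limit point has unbounded support.

(ii) Lem. 4.5 gives the bound on $\tau_{j+1}/\tau_j$. We showed in Sec. 4.2 that $f(\tau_j)=o(\tau_j^\chi)$. By Prop. 4.2 and (4.3), every low duration lies in some $[0.94\tau_i,1.06\tau_i]$. So no $T\in[1.1\tau_j,1.8\tau_j]$ is low.

(iii) Fix a large $d$, and suppose that such $\mu_T$ and $\beta_T$ exist. Non-degeneracy and (i) give $\beta_T=O(T^\chi)$. Choose $p\in(0.4,0.6)$ such that each of the countably many limit laws has a unique $p$-quantile. Let $q(T)$ be a $p$-quantile of $L(T)$. Then $(q(iT)-i\mu_T)/\beta_T$ converges for every $i$.

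Put $D(T)=(\gamma T-q(T))/T^\chi$. By (i), $|q(T)-m(T)|\le CT^\chi/d$, and so $b/4\le D\le C$. We can therefore fix an integer $N\geq2$ such that
$$E(T):=\frac{q(NT)-Nq(T)}{T^\chi}=ND(T)-N^\chi D(NT)\in[1,CN]\qquad\text{for all }T.$$

The centering $\mu_T$ cancels in $E$. Hence $(iT)^\chi E(iT)/\beta_T$ has a finite limit for every $i$, and this limit is positive because $\beta_T=O(T^\chi)$. So $E(3T)/E(2T)$ converges to some $\lambda>0$. It follows that $E(3^iT)/E(2^iT)\to\lambda^i$ for every $i$. Since $E$ is bounded above and below, $\lambda=1$.

Now $D(T)=\sum_{i\ge0}N^{-1-i(1-\chi)}E(N^iT)$, so $D(3T)-D(2T)\to0$. On the other hand, take $T=\lceil\tau_j/2\rceil$. By (ii) and (3.3),
$$\liminf_{j\to\infty}\big(D(3T)-D(2T)\big)\ge\varepsilon/2-C/d>0 .$$
This is a contradiction. ∎

## Appendix A. Proof of the a priori estimates

We prove Prop. 3.1 by induction on the scale $u$. Fix $\delta\in(0,1/2]$. Call $u$ *good* if (3.1) holds for this $u$ and all allowed $T$ and $\lambda$, with a constant $B$ to be chosen at the end. We take $d$ so large that $\alpha\ge\max(2B,4/\delta)$. The constants $C$ in this appendix depend on neither $B$ nor $\delta$.

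Let $\gamma_u=\lim_Tm_u(T)/T=\sup_Tm_u(T)/T$. Call a point *pivotal* for $L_u(T)$ if removing it lowers $L_u(T)$. Pivotal points lie on every optimal path. Let $\mathbb E_\lambda$ denote expectation under the law tilted by $e^{\lambda L_u(T)}$.

### A.1. Concentration

**Lemma A.1.** *Suppose that $\mathbb E_\lambda\sum_{\rm pivotal}w^2\le C_0u^2(1+T/\ell_u)$ for all $T$ and all $0\le\lambda\le(1-\delta)\alpha/u$. Then (3.1) holds with $B=4C_0/\delta^2$.*

*Proof.* Wu's inequality [Wu00] states that a bounded functional $F$ of a Poisson process $\Pi$ with $\sigma$-finite intensity $\mu$ satisfies
$$\operatorname{Ent}(e^F)\le\mathbb E\int e^F\big(D_zF\,e^{D_zF}-e^{D_zF}+1\big)\,\mu(dz),\qquad D_zF=F(\Pi+\delta_z)-F(\Pi).$$
Take $F=\lambda L_u(T)$. For $z=(t,x,w)$ with $w\le u$ we have $D_zF=\lambda(w-\vartheta)_+$. Here $\vartheta=\vartheta(t,x)\ge0$ is the loss from forcing the path through $(t,x)$. It is positive almost everywhere, since otherwise the expected number of pivotal points would be infinite. The bracket in Wu's inequality is at most $\frac12(D_zF)^2e^{D_zF}$.

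Write $w=\vartheta e^s$, so that $(w-\vartheta)^2\le w^2s^2$. Consider the measure $w^2e^{\lambda w}w^{-\alpha-1}dw$ on $[\vartheta,u]$. In the variable $s$, its density has logarithmic derivative $2+\lambda w-\alpha\le-\delta\alpha/2$. So the mean of $s^2$ under its normalization is at most $8/(\delta\alpha)^2$. The Mecke formula now gives
$$\operatorname{Ent}(e^{\lambda L_u})\le\frac{4\lambda^2}{(\delta\alpha)^2}\,\mathbb E\Big[e^{\lambda L_u}\sum_{\rm pivotal}w^2\Big].$$
With $\psi(\lambda)=\log\mathbb Ee^{\lambda L_u(T)}$, this says that $(\psi(\lambda)/\lambda)'\le B(u/\alpha)^2(1+T/\ell_u)$. Integrating from $0$ gives (3.1). ∎

### A.2. Approximate additivity

**Lemma A.2.** *Suppose that every $v\le u$ is good. Then (3.2) holds. If $u\ge1$, then also $\gamma_uT-m_u(T)\le Cu(1+T/\ell_u)$ for all $T$.*

*Proof.* Let $T\ge\ell_u$. Put $v_k=2^{-k}u$, $U_k=v_k(T/\ell_{v_k})^{1/2}\geq v_k$ and $\lambda_k=\alpha/(2U_k)$. Since $\chi>1/2$, the $U_k$ decrease geometrically, so the $\lambda_k$ increase. With the convention $L_v(0)=0$, define
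$$R_k=\max_{s_1,s_2\ge0,\ s_1+s_2\le T}\ \lambda_k^{-1}\log\mathbb E\exp\big\{\lambda_k\big[L_{v_k}(s_1+s_2)-m_u(s_1)-m_u(s_2)\big]\big\}.$$
Then $R_k\le v_kT\to0$ as $k\to\infty$.

Take an optimal path for $L_{v_k}(s_1+s_2)$. Cut it at its last point of weight above $v_{k+1}$ up to time $s_1$, and at its first such point after time $s_1$. If one of these does not exist, use the corresponding endpoint instead. We sum over the cut points and estimate the factors separately.

- An outer piece of duration $t$ contributes at most $e^{\lambda_km_u(t)+B}$, by (3.1).
- The middle piece uses only weights at most $v_{k+1}$, and it straddles the time $s_1$. By Jensen's inequality it contributes at most $e^{\lambda_k(m_u(s_1')+m_u(s_2')+R_{k+1})}$, where $s_1'$ and $s_2'$ are its durations before and after $s_1$.
- By (2.3), each cut point contributes at most $Tv_{k+1}^{-\alpha}e^{\alpha/2}(2U_kT)^{d/2}\le(CT/\ell_{v_k})^\alpha$.

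By superadditivity, the means add up to at most $m_u(s_1)+m_u(s_2)$. Hence $R_k\le R_{k+1}+CU_k\log(2T/\ell_{v_k})$. Summing over $k$ bounds $R_0$, and Jensen's inequality gives (3.2).

For $T\ge\ell_u$, apply (3.2) along the durations $2^kT$ and sum. This gives $\gamma_u-m_u(T)/T\le Cu/\ell_u$. For $T<\ell_u$ let $T_0=\lceil\ell_u\rceil$. Then (3.2) gives $m_u(T)\ge m_u(T+T_0)-m_u(T_0)-Cu\ge\gamma_uT-Cu$. ∎

### A.3. Counting pivotal points

Let $N_v$ be the number of pivotal points for $L_u(T)$ with weight in $(v,2v]$.

**Lemma A.3.** *If $v$ is good, $u>v$ and $0<\lambda\le(1-\delta)\alpha/u$, then*
$$\lambda^{-1}\log\mathbb E\,e^{\lambda(L_u(T)+vN_v)}\le(\gamma_v+Cv/\ell_v)\,T+2u .$$

*Proof.* Give each point with weight in $(v,2v]$ an extra reward $v$. Let $X_k$ be the resulting passage time using weights up to $v_k=2^kv$, and put $\lambda_k=(1-\delta)\alpha/v_k$. We prove by induction that, for all $t$,
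$$\mathbb E\,e^{\lambda_kX_k(t)}\le e^{\lambda_k(\rho_kt+v_k)},\qquad\rho_0=\gamma_v+v/\ell_v,\quad\rho_{k+1}=\rho_k+C_*v_k/\ell_{v_k}.\tag{A.1}$$
For $k=0$ this follows from (3.1) and $\alpha\ge2B$.

For the inductive step, cut a path at all of its points with weight in $(v_k,2v_k]$. Each of them has reward at most $3v_k$. Insert them in time order. If a point comes a time $t$ after the previous one, then $h\le t$ in (2.3). Using (A.1) for the pieces, we get
$$\mathbb Ee^{\lambda_kX_{k+1}(T)}\le e^{\lambda_k(\rho_{k+1}T+v_k)}\sum_{i\ge0}Q^i,$$
where
$$Q=v_k^{-\alpha}e^{4\alpha}\sum_{t\ge1}(2v_kt)^{d/2}e^{-C_*\alpha t/(2\ell_{v_k})}\le e^{4\alpha}\,2^{d/2}\,(4/C_*)^{1+d/2}.$$
Here we used $\ell_{v_k}^{1+d/2}=v_k^n$. Choose the absolute constant $C_*$ so that $Q\le1/2$. Then
$$\mathbb E\,e^{\lambda_kX_{k+1}(T)}\le e^{\lambda_k(\rho_{k+1}T+v_{k+1})}.\tag{A.2}$$
By Jensen's inequality, (A.2) remains true with any smaller parameter in place of $\lambda_k$. This gives (A.1) for $k+1$.

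Now take $k$ with $v_k<u\le v_{k+1}$. Then $L_u+vN_v\le X_{k+1}$ and $\lambda\le\lambda_k$. Also $\sum_kv_k/\ell_{v_k}\le Cv/\ell_v$, because $\chi<1$. So the lemma follows from (A.2). ∎

*Proof of Prop. 3.1.* If $u\le2$, then $\sum_{\rm pivotal}w^2\le u^2T\le4u^2T/\ell_u$. So $u$ is good by Lem. A.1, provided that $B\ge16/\delta^2$.

Suppose that all scales up to $2^k$ are good, and let $2^k<u\le2^{k+1}$. Let $v\in\{1,2,4,\dots,2^k\}$. By Jensen's inequality,
$$e^{\lambda v\mathbb E_\lambda N_v}\le\frac{\mathbb Ee^{\lambda(L_u+vN_v)}}{\mathbb Ee^{\lambda L_u}},\qquad\mathbb Ee^{\lambda L_u(T)}\ge e^{\lambda m_v(T)}.$$
Lems. A.2 and A.3 therefore give $v\,\mathbb E_\lambda N_v\le C(vT/\ell_v+u)$. Since $\chi>1/2$, summing over $v$ gives
$$\mathbb E_\lambda\sum_{\rm pivotal}w^2\le T+C\sum_v\big(v^{2-1/\chi}T+uv\big)\le C_0u^2(1+T/\ell_u).$$
The constant $C_0\geq4$ does not depend on $B$. Choosing $B=4C_0/\delta^2$ closes the induction, by Lem. A.1. This proves (a), and (b) follows from Lem. A.2.

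Letting $\lambda\to0$ and then $T\to\infty$ in Lem. A.3 gives $\gamma_u\le\gamma_v+Cv/\ell_v$ for all $u>v$. By monotone convergence $m_u\uparrow m$, so $\gamma=\sup_u\gamma_u\le\gamma_v+Cv/\ell_v<\infty$. Taking $v=T^\chi$ and using Lem. A.2 gives $\gamma T-m_v(T)\le CT^\chi$. This proves (c). ∎
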